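\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\re}{\rho_{\mathrm e}}
\newcommand{\Pe}{P_{\mathrm e}}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sB}{\mathsf B}
\newcommand{\sC}{\mathsf C}
\newcommand{\sa}{\mathsf a}
\newcommand{\snd}{\mathsf c}
\newcommand{\fw}{\mathfrak w}
\newcommand{\dn}[1]{[\![#1]\!]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

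\begin{document}

\title[Quasineutral Euler limit with strong rarefaction waves]{Global quasineutral Euler limit for the Vlasov-Poisson-Landau system with strong rarefaction waves: arbitrary Debye length and sharp exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the one-dimensional Vlasov-Poisson-Landau system for ions as the Knudsen number $\eps$ and the Debye length $\lambda$ tend to zero independently. For every rarefaction wave of the quasineutral Euler system, whatever its strength, we construct global classical solutions that converge to the wave uniformly for $t\ge1$, at the rate $\eps^{1/2}+\lambda^{2/3-\gamma}$ for any $\gamma>0$. We also prove a lower bound of order $\eps^{1/2}+\lambda^{2/3}$, valid for all initial data under a mild condition on the electric field. The earlier result required a weak wave and $\lambda=\eps^b$ with $\frac35\le b\le1$, and gave at best the rate $\eps^{1/3}|\ln\eps|$. The proof combines an exact global rarefaction solution of the Euler-Poisson system, a Maxwellian weight with a modified tail, and an averaging estimate that is uniform in the Debye length.
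\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ions of a collisional plasma with slab symmetry and thermalized electrons obey the Vlasov-Poisson-Landau (VPL) system
\begin{equation}\label{VPL}
F_t+v_1F_x-\phi_x\pa_{v_1}F=\frac1\eps Q(F,F),\qquad
-\lambda^2\phi_{xx}=\rho-\re(\phi),\qquad \rho=\int_{\R^3}F\,dv .
\end{equation}
Here $F(t,x,v)\ge0$, $x\in\R$, $v\in\R^3$, and $Q$ is the Landau operator for Coulomb interactions:
\[
Q(f_1,f_2)=\nabla_v\cdot\int_{\R^3}\Phi(v-v_*)\{f_1(v_*)\nabla f_2(v)-f_2(v)\nabla f_1(v_*)\}\,dv_*,\qquad
\Phi(z)=\frac{|z|^2I-z\otimes z}{|z|^3}.
\]
The electron density $\re$ is given; the main example is $\re(\phi)=e^\phi$. When the Knudsen number $\eps$ and the Debye length $\lambda$ vanish, $F$ formally becomes a Maxwellian
\[
M_U=\rho(2\pi\theta)^{-3/2}e^{-|v-u|^2/(2\theta)},\qquad U=(\rho,u,\theta),
\]
whose parameters solve the quasineutral Euler system
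\begin{equation}\label{Euler}
\rho_t+(\rho u_1)_x=0,\quad u_t+u_1u_x+\Big(\frac{(\rho\theta)_x}{\rho}+\phi_x\Big)e_1=0,\quad
\theta_t+u_1\theta_x+\frac23\theta u_{1x}=0,\quad \rho=\re(\phi).
\end{equation}

Duan, Yang and Yu \cite{DYY} justified this limit globally in time for a weak rarefaction wave near a fixed equilibrium, assuming $\lambda=\eps^b$ with $\frac35\le b\le1$. Their rate is $\eps^{1/3}|\ln\eps|$ for $b\ge\frac23$, and it falls to $\eps^{1/5}|\ln\eps|$ at $b=\frac35$. We remove the restrictions on the wave and on $\lambda$, and we determine the optimal exponents.

Let $(U^R,\phi^R)(x/t)$ be any centered 3-rarefaction wave of \eqref{Euler}, as described in Section \ref{s:wave}. The first family follows by reflection. Fix $q_*$ with
\begin{equation}\label{qstar}
0<q_*<q^*:=2\big/\max\big(\theta^R+\tfrac12|u^R|^2\big),
\end{equation}
and measure the error by
\[
\mathfrak e(t)=\big\|e^{q_*|v|^2/4}(F-M_{U^R})(t)\big\|_{L^\infty_xL^2_v}+\|(\phi-\phi^R)(t)\|_{L^\infty_x}.
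\]
For the waves in \cite{DYY} the value $q_*=1$ is allowed, and it gives the norm used there.

\begin{theorem}\label{t:main}
Assume \eqref{A}, and let $0<\gamma<\frac23$. There are $\eps_0,C>0$ such that the following holds for all $\eps,\lambda\in(0,\eps_0]$. There is a local Maxwellian $F_0^{\eps,\lambda}$ for which \eqref{VPL} has a global classical solution $F\ge0$ with $F(0)=F_0^{\eps,\lambda}$, unique in the class of Theorem \ref{t:stab}, and
\begin{equation}\label{rate}
\mathfrak e(t)\le C(1+t^{-1})\big(\eps^{1/2}+\lambda^{2/3-\gamma}\big)\qquad\text{for all }t>0.
\end{equation}
The difference between $F_0^{\eps,\lambda}$ and the Riemann datum tends to zero in $L^2(e^{q_*|v|^2/2}dx\,dv)$ as $(\eps,\lambda)\to0$.
\end{theorem}

No other choice of data improves the exponents. Let $x=w_+t$ be the right edge of the fan.

\begin{theorem}\label{t:lower}
Assume \eqref{A}. Let $(F,\phi)$ be any classical solution of \eqref{VPL} for $1\le t\le2$ with $\phi_t,\phi_x$ bounded. Suppose that either $\lambda\ge\eps$, or
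\begin{equation}\label{BV}
\int_1^2\int_{|x-w_+t|\le1}|\phi_x|\,dx\,dt\le C_\phi .
\end{equation}
Then, for small $\eps$ and $\lambda$,
\[
\sup_{1\le t\le2}\mathfrak e(t)\ge c\,(\eps^{1/2}+\lambda^{2/3}).
\]
The constant $c>0$ and the smallness threshold depend only on $\re$, the wave, $q_*$ and $C_\phi$. The solutions of Theorem \ref{t:main} satisfy \eqref{BV} uniformly.
\end{theorem}

For $\lambda=\eps^b$ with $b>\frac34$, the optimal rate is therefore exactly $\eps^{1/2}$. For $0<b\le\frac34$, the optimal exponent is $\frac23b$. We do not know whether \eqref{rate} holds with $\gamma=0$. As in \cite{DYY}, the data in Theorem \ref{t:main} are well prepared, and we do not solve \eqref{VPL} with discontinuous data.

Section \ref{s:main} states the stability theorem behind Theorem \ref{t:main}. Section \ref{s:basic} collects basic estimates, and Section \ref{s:profile} constructs the profile. Sections \ref{s:apriori} and \ref{s:energy} contain the a priori estimates. Theorems \ref{t:main} and \ref{t:lower} are proved in Sections \ref{s:global} and \ref{s:lower}.

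\section{Main results}\label{s:main}

\subsection{Assumption on $\re$}
As in \cite{DL,DYY}, $\re$ is smooth on an open interval, and
\begin{equation}\label{A}
\re>0,\qquad \re'>0,\qquad \re\re''\le(\re')^2 .
\end{equation}
The electron pressure $\Pe$, defined by $\Pe'(\re(\phi))=\re(\phi)/\re'(\phi)$, is then increasing and convex.

\subsection{Macro-micro decomposition}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|_2$ for the product and norm of $L^2_v$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for those of $L^2_x$ or $L^2_{x,v}$. The symbol $\pa$ stands for $\pa_t$ or $\pa_x$.

Let $\psi=(1,v,|v|^2/2)$, and call $g$ \emph{microscopic} if $\int\psi g\,dv=0$. Following \cite{LYY}, write $F=M+G$ with $M=M_U$ and $G$ microscopic. Write the evolution equations in \eqref{Euler} as $U_t+A(U)U_x+\phi_x\mathbf e=0$, and set
\begin{gather*}
M'=\pa_UM,\qquad \sC=\Big(\int\psi M'dv\Big)^{-1},\qquad \Pi[f]=\int v_1\psi f\,dv,\qquad \sB=v_1M'-M'A,\\
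\cL_Mf=Q(M,f)+Q(f,M),\qquad A_0=\theta\int\frac{M'^TM'}{M}\,dv=\operatorname{diag}\Big(\frac\theta\rho,\rho,\rho,\rho,\frac{3\rho}{2\theta}\Big).
\end{gather*}
The matrix $A_0A$ is symmetric. For $V=(V^\rho,V^u,V^\theta)$ and $\hat v=v-u$,
\begin{equation}\label{Burnett}
\frac{\sB V}M=\frac1\theta\Big(\hat v_1\hat v-\frac{|\hat v|^2}3e_1\Big)\cdot V^u+\frac{\hat v_1(|\hat v|^2-5\theta)}{2\theta^2}V^\theta .
\end{equation}
Thus $\sB V$ is microscopic. If $g$ is microscopic, the density component of $\sC\Pi[g]$ vanishes, and
\begin{equation}\label{dual}
A_0\sC\Pi[g]\cdot V=\theta\langle g,\sB V/M\rangle .
\end{equation}

Except in Sections \ref{s:profile} and \ref{s:lower}, we use $(t/\eps,x/\eps)$ as variables and again call them $(t,x)$. Put $\Lambda=\lambda/\eps\in(0,\infty)$ and $\mathcal T=\pa_t+v_1\pa_x-\phi_x\pa_{v_1}$. Then \eqref{VPL} becomes
\begin{gather}
U_t+AU_x+\phi_x\mathbf e=-\sC\Pi[G]_x,\qquad -\Lambda^2\phi_{xx}=\rho-\re(\phi),\label{macro}\\
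\mathcal TG-\cL_MG=-\sB U_x+M'\sC\Pi[G]_x+Q(G,G).\label{micro}
\end{gather}

\subsection{Rarefaction waves}\label{s:wave}
A 3-rarefaction curve is given by
\[
\theta=k_0\rho^{2/3},\quad u_2=u_3=0,\quad \frac{du_1}{d\rho}=\frac{\snd}\rho,\quad \snd^2=\frac53\theta+\Pe'(\rho),\quad\rho=\re(\phi).
\]
Here $k_0>0$, and $\rho$ ranges over any compact interval in the range of $\re$. Since $d\snd/d\rho>0$, we can parametrize the curve as $Z_*(w)=(U_*,\phi_*)(w)$, with $w=u_1+\snd\in[w_-,w_+]$. There is $c_*>0$ such that
\begin{equation}\label{cstar}
0<du_{*1}/dw\le1-c_* .
\end{equation}
The centered wave is $Z^R=(U^R,\phi^R)=Z_*(w^R)$, where $w^R$ is the point of $[w_-,w_+]$ nearest to $x/t$. All states below lie in a small neighborhood of this curve.

\subsection{Profile, weight and norm}
Fix an integer $m\ge6$ with $\frac{2m}{3m+6}\ge\frac23-\gamma$, and put
\begin{equation}\label{eta}
\eta=\eps^{1/2}+\lambda^{2m/(3m+6)},\qquad\mu=\eta^{1/m}.\qquad\text{Then}\quad\eps\le\eta^2,\quad\lambda^2\le\eta^3\mu^6 .
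\end{equation}
For a profile $\bar Z=(\bar U,\bar\phi)$, a bar denotes evaluation at $\bar Z$. We set $\bar G=\cL_{\bar M}^{-1}\bar\sB\bar U_x$.

\begin{proposition}\label{p:profile}
For small $\eta$ there are $t_0\approx\eta/\eps$, a solution $w$ of $w_t+ww_x=0$ with $0<w_x\le1/\tau$, where $\tau=t+t_0$, and a profile $\bar Z$ such that
\begin{equation}\label{profeq}
\bar U_t+\bar A\bar U_x+\bar\phi_x\mathbf e=-\bar\sC\Pi[\bar G]_x+R,\qquad-\Lambda^2\bar\phi_{xx}=\bar\rho-\re(\bar\phi).
\end{equation}
With $Z^w=Z_*(w)$, the following bounds hold uniformly in $\eps$ and $\lambda$.

{\rm(i)} For a function $\nu(t)$ with $\tau^{-1}\lesssim\nu\lesssim1$,
\[
|\pa\bar Z|\lesssim\tau^{-1},\qquad|\pa_x^k\pa\bar Z|\lesssim\nu\tau^{-1}\ \ (1\le k\le7),\qquad\|\bar Z_x\|^2+\tau\|\bar Z_{xx}\|_{H^4}^2\lesssim\tau^{-1}.
\]

{\rm(ii)} $\bar Z-Z^w\to0$ uniformly as $\eta\to0$. Moreover $\int_0^\infty\omega\,dt\lesssim1$, where
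\[
\omega=\nu^2+\|\pa(\bar Z-Z^w)\|_\infty+\tau^{-1}\|\bar Z-Z^w\|_\infty .
\]

{\rm(iii)} Let $N$ collect all the terms $\pa\bar Z_x$ and $\pa\bar Z\otimes\pa\bar Z$. Put $\mathsf r=\|R\|+\tau^{1/2}\|R_x\|_{H^4}$ and $\mathsf s=\mathsf r^2+\|N\|^2+\tau\|N_x\|_{H^4}^2$. Then
\[
\Big(\int_0^\infty\mathsf r\,dt\Big)^2+\int_0^\infty\mathsf s\,dt\lesssim\eps/\eta .
\]

{\rm(iv)} In the original variables, $|\bar Z-Z^R|\lesssim\eta(1+t^{-1})$ and $\|(\bar Z-Z^R)(0)\|\lesssim\eta^{1/2}$.
\end{proposition}

Set $\tilde Z=(\tilde U,\tilde\phi)=Z-\bar Z$ and $g=G-\bar G$. Write $V_j=\pa_x^j\tilde U$, $g_j=\pa_x^jg$ and $g_{j\beta}=\pa_v^\beta g_j$. Fix $q_0\in(q_*,q^*)$, and fix $C_0$ with $\phi+C_0\ge1$. For a small constant $\delta$, chosen in Section \ref{s:global}, define
\begin{gather*}
\sa=\tau^{-1}+\|(\tilde U_x,\Pi[g]_x)\|_\infty,\qquad q(t)=q_0-\delta^{-1}\int_0^t\sa^2ds,\qquad W_n=\lv^{10(5-n)}e^{q(t)(|v|^2/2+\phi+C_0)},\\
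h=\delta\min\{\tau,\eta^{-2}\},\qquad h_0=1,\qquad h_j=h\ \ (j\ge1).
\end{gather*}
For a weight $W$ put
\[
[f]_W^2=\int W\big(\Sigma\nabla_vf\cdot\nabla_vf+\lv^{-1}f^2\big)dv,\qquad\Sigma\xi\cdot\xi=\lv^{-3}\big(|\xi|^2+|v\times\xi|^2\big).
\]
Let $\dn f_n=\|[f]_{W_n}\|$. The energy and the dissipation are
\begin{gather*}
\cE=\sum_{j\le5}h_j\|V_j\|^2+\sum_{n=j+|\beta|\le5}h_j\|W_n^{1/2}g_{j\beta}\|^2,\\
\cD=\cD_U+\cD_g,\qquad\cD_U=\sum_{j\le4}h_j\|V_{j+1}\|^2,\qquad\cD_g=\sum_{n=j+|\beta|\le5}h_j\dn{g_{j\beta}}_n^2 .
\end{gather*}

\subsection{Main theorem}
\begin{theorem}\label{t:stab}
For every $C_{\rm in}$ there are $K,\delta,\eta_0>0$ with the following property. Suppose that $\eta\le\eta_0$, $F(0)\ge0$, and $\cE(0)\le C_{\rm in}\eps/\eta$ when $h(0)$ is replaced by $t_0$. Then \eqref{macro}--\eqref{micro} has a unique global classical solution with $\cE$ continuous, $q(t)\ge q_*$ and
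\begin{equation}\label{stab}
\sup_{t\ge0}\cE+\int_0^\infty\cD\,dt\le K\eta .
\end{equation}
This solution satisfies $F\ge0$.
\end{theorem}

\subsection{Other relevant literature}
The scaling method for rarefaction waves is due to Xin \cite{Xin}. It was applied to the Boltzmann equation in \cite{XZ,Li} and to the Landau equation in \cite{DYY1}, with exponents at most $\frac13$. The Vlasov-Maxwell-Landau system is treated on finite time intervals in \cite{WXYZ}. Weak Riemann solutions with shocks are treated, in $L^2$ and for hard spheres, in \cite{CKK}. At fixed viscosity, algebraic decay toward rarefaction waves of the Navier-Stokes equations was obtained recently in \cite{HHLX}. The quasineutral limit of the Euler-Poisson system goes back to \cite{CG}. Expansions in $\lambda$ around a smooth expanding wave, on a fixed time interval, are given in \cite{WY}. Our exponents agree with the widths of the corner layers in the Burgers and KdV equations; see \cite{HN,GP}.

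\subsection{Ideas of the proof}
We use several known devices. The correction $\bar G$ comes from \cite{LYYZ}, and the relative entropy with electrons from \cite{DL,DYY}. The factor $e^{q\phi}$ and the hierarchy of weights follow \cite{Guo12}. The solution-dependent exponent $q(t)$ follows \cite{DYY}, and the interaction functional is of Kawashima's type \cite{Kaw}. Four further points are needed.

\emph{The case $\lambda\gg\eps$.} Dissipation cannot absorb the dispersive error, so we build the profile on an exact global solution of the Euler-Poisson system. We smooth the wave with algebraic tails, as in \cite{MN}, but use two different exponents. We then solve backward from $t=\infty$, as is done for multi-solitons \cite{Mar}.

\emph{The rate.} An explicit viscous corrector, related to the hyperbolic wave of \cite{HWY}, leaves an error of squared $L^2$ size $\eps/\eta$. The time weight $h$ converts the energy bound into the sharp $L^\infty$ bound.

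\emph{Strong waves.} A global Maxwellian weight is too crude for coercivity, and $1/M$ is too strong to be propagated. We use $(M+\kappa M^\alpha)^{-1}$.

\emph{The case $\lambda\ll\eps$.} The field loses one derivative. In the collisionless case, Han-Kwan and Rousset \cite{HKR} overcame this loss through the Penrose condition. We combine that condition with the gain of half a derivative for averages of functions in $H^1_v$ (compare \cite{Bou}). The gain is used once in each factor of the top order terms.

\section{Basic estimates}\label{s:basic}

\subsection{The linearized Euler-Poisson operator}
Let $Z$ and $\bar Z$ satisfy the Poisson equation with the same $\Lambda>0$. Put $b=\re'(\phi)$ and $\cG=(b-\Lambda^2\pa_x^2)^{-1}$. This operator is symmetric and positive. The energy estimate and the maximum principle give, uniformly in $\Lambda$,
\begin{equation}\label{G}
\|\cG f\|+\Lambda\|(\cG f)_x\|\lesssim\|f\|,\qquad\|\cG f\|_\infty\lesssim\|f\|_\infty .
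\end{equation}
In particular $\|\pa\phi\|_\infty\lesssim\|\pa\rho\|_\infty$, because $\pa\phi=\cG\pa\rho$. The next identity is of the type used in \cite{CG,WY}.

\begin{lemma}\label{l:lin}
Suppose that $|\pa Z|\lesssim\sa$ and $V_t+AV_x+\mathbf e\,\cG V^\rho_x=S$. Then $\mathsf E(V)=\frac12(A_0V,V)+\frac12(\cG V^\rho,V^\rho)\approx\|V\|^2$ satisfies
\[
\frac d{dt}\mathsf E(V)=(A_0S,V)+(S^\rho,\cG V^\rho)+O(\sa\|V\|^2).
\]
\end{lemma}

\begin{proof}
Let $\varphi=\cG V^\rho$. Then $\cG V^\rho_x=\varphi_x+\cG(b_x\varphi)$. Take the product of the equation with $A_0V$. Up to $O(\sa\|V\|^2)$, the density equation turns the electric term into
\[
(\rho V^{u_1},\varphi_x)=(\varphi,V^\rho_t+u_1V^\rho_x-S^\rho).
\]
Now substitute $V^\rho=b\varphi-\Lambda^2\varphi_{xx}$ to get
\[
(\varphi,V^\rho_t)=\tfrac12\tfrac d{dt}(\varphi,V^\rho)+\tfrac12(b_t,\varphi^2),\qquad
(u_1\varphi_x,V^\rho)=-\tfrac12((u_1b)_x,\varphi^2)+\tfrac12\Lambda^2(u_{1x},\varphi_x^2).
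\]
The claim follows from \eqref{G}.
\end{proof}

\begin{lemma}\label{l:comm}
Let $k\ge2$ and $\tau^{-1}\lesssim\nu\lesssim1$. Assume that $|\bar Z_x|\lesssim\tau^{-1}$ and $|\pa_x^i\bar Z|\lesssim\nu/\tau$ for $2\le i\le k+1$. Put $X=\|\tilde U\|$. Let $Y\ge\|\tilde U_x\|_{H^{k-1}}+X/\tau$ and $\sa\ge\tau^{-1}+\|\tilde U_x\|_\infty$, with $X,Y,\sa$ small. Then
\[
\|\tilde\phi\|+\Lambda\|\tilde\phi_x\|\lesssim X,\qquad\|\tilde\phi_x\|_{H^{k-1}}\lesssim Y.
\]
For $0\le j\le k$,
\[
\pa_x^{j+1}\tilde\phi=\cG(V^\rho_{j+1}+\cQ_j),\qquad\pa_x^j(AU_x-\bar A\bar U_x)=AV_{j+1}+\cQ_j' .
\]
The remainders are $O(X/\tau)$ in $L^2$ if $j=0$, and $O(\sa Y+\nu X/\tau)$ if $j\ge1$. The latter bound also holds for $\pa_x\cQ_{j-1}$.
\end{lemma}

\begin{proof}
Testing the difference of the Poisson equations with $\tilde\phi$ gives the first bound. Differentiating that difference gives
\[
\cQ_j=-[\pa_x^j,b]\tilde\phi_x-\pa_x^j\big((b-\bar b)\bar\phi_x\big).
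\]
Up to bounded coefficients, the remainders consist of two kinds of terms of total order $j+1$. The first kind is a product of at least two derivatives, one of which falls on $\tilde Z$. By the Gagliardo-Nirenberg inequalities and $\|\phi_x\|_\infty\lesssim\sa$, its norm is $O(\sa\|\tilde Z_x\|_{H^{j-1}})$. The second kind is $\tilde Z$ times derivatives of $\bar Z$. Its norm is $O(X/\tau)$ for $j=0$, and $O(\nu X/\tau)$ otherwise. Induction on $j$, using \eqref{G}, finishes the proof.
\end{proof}

\subsection{The collision operator}
Let $\Sigma_M=\Phi*M$ and $\mathsf v=(v-u)/\theta$. Then
\[
Q(M,f)=\nabla\cdot\Sigma_M(\nabla f+\mathsf vf),\qquad\nabla\cdot(\Sigma_M\mathsf v)=8\pi M.
\]
We use three published facts, uniformly for $U$ in compact sets.
\begin{itemize}
\item[(a)] \cite{DLe,Guo02} The vector $v-u$ is an eigenvector of $\Sigma_M$, with eigenvalue $\sim2\rho\theta|v|^{-3}$ as $|v|\to\infty$. The double transverse eigenvalue is $\sim\rho|v|^{-1}$. In particular $\Sigma_M\approx\Sigma$.
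\item[(b)] \cite{DLe,Guo02} The operator $\cL_M$ is symmetric in $L^2(M^{-1})$. With $|f|_M^2=\int M(\Sigma_M\nabla f\cdot\nabla f+\lv^{-1}f^2)\,dv$,
\[
-\langle\cL_M(Mf),f\rangle\ge c|f|_M^2-C\Big|\int\psi Mf\,dv\Big|^2 .
\]
\item[(c)] \cite[Lemma 6.1]{DY} If $P$ is a polynomial and $PM$ is microscopic, then $|\pa_v^\beta\cL_M^{-1}(PM)|\lesssim M^{1-\epsilon}$ for every $\beta$ and every $\epsilon\in(0,1)$.
\end{itemize}
By translation and scaling, (c) also holds for derivatives in $U$. Since $q_0\theta<2$, derivatives of $M$ and of $\cL_M^{-1}\sB$ have finite norm for all our weights.

\begin{lemma}\label{l:Q}
Let $W=\lv^ke^{q|v|^2/2}$ with $k,q\ge0$. Then
\begin{equation}\label{tri}
|\langle Q(f_1,f_2),Wf_3\rangle|\lesssim|\lv^6f_1|_2\,[f_2]_W[f_3]_W .
\end{equation}
If $q_*\le q\le q_0$, there is a ball $B$ such that
\begin{equation}\label{diss}
\langle Q(M,f),Wf\rangle\le-c[f]_W^2+C|f|_{L^2(B)}^2 .
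\end{equation}
\end{lemma}

\begin{proof}
Write $Q(f_1,f_2)=\nabla\cdot((\Phi*f_1)\nabla f_2-\mathsf bf_2)$, where $\mathsf b=-2(z/|z|^3)*f_1$. Normalize $|\lv^6f_1|_2=1$, and split the convolutions at $|v_*|=|v|/2$. Using $\Phi(z)\xi\cdot\xi=|z\times\xi|^2/|z|^3$ and the Hardy-Littlewood-Sobolev inequality, we get
\[
\Phi*|f_1|\lesssim\Sigma,\qquad|\mathsf b|\lesssim\lv^{-2}+\lv^{-3}\mathsf b_1,\qquad|\mathsf b_1|_{L^6}\lesssim1 .
\]
The vector $\nabla\ln W$ is radial and $O(\lv)$. Hence Cauchy-Schwarz bounds every term except the one containing $\mathsf b_1$. For that term use H\"older's inequality with exponents $(6,3,2)$, together with $|\lv^{-3/2}W^{1/2}f_2|_{H^1}\lesssim[f_2]_W$. This proves \eqref{tri}.

For \eqref{diss}, put $\mathsf f=W^{1/2}f$ and $\mathsf p=\frac12\nabla\ln W=\frac q2v+O(\lv^{-1})$. Integration by parts gives
\[
-\langle Q(M,f),Wf\rangle=\int\Sigma_M\nabla\mathsf f\cdot\nabla\mathsf f\,dv+\int\big(\Sigma_M(\mathsf v-\mathsf p)\cdot\mathsf p-4\pi M\big)\mathsf f^2dv .
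\]
Decompose $v=(v-u)+u$ and use (a). For large $|v|$ the last coefficient is at least
\[
\frac{\rho q}{2|v|}\Big(2-q\theta-\frac q2|u|^2-o(1)\Big).
\]
This is bounded below by $c/|v|$, because $q\le q_0<q^*$.
\end{proof}

Fix $\alpha\in(0,1)$ so small that $M^{-\alpha}\lesssim e^{q_*|v|^2/4}$. For $0<\kappa\le1$ put
\[
\Omega=(M+\kappa M^\alpha)^{-1}.
\]
We write $\epsilon(\kappa)$ for quantities that tend to zero with $\kappa$, uniformly in all other parameters.

\begin{lemma}\label{l:Omega}
Let $W=\lv^ke^{q|v|^2/2}$ with $k\ge0$ and $q\ge q_*$. For every ball $B$ there is $c_B>0$, independent of $\kappa$, such that every microscopic $g$ satisfies
\[
-\langle\cL_Mg,\Omega g\rangle\ge c_B|g|_{H^1(B)}^2-\epsilon(\kappa)[g]_W^2 .
\]
\end{lemma}

\begin{proof}
Put $f=\Omega g$. Then $g=Mf+g'$, where $g'=(1-M\Omega)g$. The multiplier $1-M\Omega$ lies in $[0,1]$ and tends to zero locally uniformly as $\kappa\to0$. Hence $|\lv^6g'|_2\le\epsilon(\kappa)[g]_W$. Since $Q(M,M)=0$, integration by parts gives
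\[
-\langle Q(M,g),f\rangle=\int\Omega^{-1}\Sigma_M\nabla f\cdot\nabla f\,dv-\frac\kappa2\int f^2Q(M,M^\alpha)\,dv .
\]
The function $Q(M,M^\alpha)=(1-\alpha)M^\alpha(8\pi M-\alpha\Sigma_M\mathsf v\cdot\mathsf v)$ is negative outside a fixed ball. Using also $\Omega^{-1}\ge M$, we obtain
\[
-\langle\cL_Mg,f\rangle\ge-\langle\cL_M(Mf),f\rangle-\langle Q(g',M),f\rangle-C\kappa[g]_W^2 .
\]
The convolution bounds in the previous proof give $|\langle Q(g',M),f\rangle|\lesssim|\lv^6g'|_2|f|_M$. Also $\int\psi Mf\,dv=-\int\psi g'\,dv$. So (b) gives the lower bound $c|f|_M^2-\epsilon(\kappa)[g]_W^2$. Finally, $|g|_{H^1(B)}\le C_B|f|_M$ uniformly in $\kappa$.
\end{proof}

\subsection{Velocity averages}
Let $\mathcal K=\pa_t+v_1\pa_x+1-\Delta_v$, with $v\in\R^3$ or $v\in\R$. Let $(\xi,\zeta)$ be the Fourier variables dual to $(x,v)$. Time norms are taken over $[0,t_1]$, and the constants do not depend on $t_1$.

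\begin{lemma}\label{l:av}
If $\mathcal Kf=S_1+\pa_xS_2$, then for every fixed $\zeta_1$,
\[
\big\||\xi|^{1/2}\hat f\big\|_{L^2(dt\,d\xi\,d\zeta_2d\zeta_3)}\lesssim\|f(0)\|+\|S_1\|_{L^2_{t,x}H^{-1}_v}+\|S_2\|_{L^2_tH^{1/2}_xH^1_v}.
\]
The same bound holds for $\||\pa_x|^{1/2}f\|_{L^2_{t,x}H^{-1}_v}$.
\end{lemma}

\begin{proof}
Put $\zeta(s)=\zeta+s\xi e_1$ and $\Gamma(s)=\int_0^s\langle\zeta(s')\rangle^2ds'$. Duhamel's formula reads
\[
\hat f(t,\xi,\zeta)=e^{-\Gamma(t)}\hat f(0,\xi,\zeta(t))+\int_0^te^{-\Gamma(t-s)}(\hat S_1+i\xi\hat S_2)(s,\xi,\zeta(t-s))\,ds .
\]
Apply Cauchy-Schwarz in $s$. For $S_1$ use $\int_0^\infty\langle\zeta(s)\rangle^2e^{-2\Gamma(s)}ds\le\frac12$. For $S_2$ use $\int_0^\infty\langle\zeta(s)\rangle^{-2}ds\le\pi/|\xi|$. Then integrate in $t$, noting that $|\xi|\,dt=|d\zeta_1(t-s)|$. This proves the first bound. Integrating its square against $\langle\zeta_1\rangle^{-2}d\zeta_1$ proves the second.
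\end{proof}

\begin{lemma}\label{l:Penrose}
Let $v\in\R$. Let $M_0$ be a fixed Maxwellian and $b_0>0$, with all parameters in a compact set. Suppose that
\[
\mathcal Kf=\varphi_x\pa_vM_0+S_1+\pa_xS_2,\qquad(b_0-\Lambda^2\pa_x^2)\varphi=\int f\,dv+S_3+\Lambda^2(\pa_xS_4+S_5).
\]
Then, uniformly in $\Lambda>0$,
\[
\|\varphi\|_{L^2_tH^{1/2}_x}\lesssim\|f(0)\|+\|S_1\|_{L^2_{t,x}H^{-1}_v}+\|S_2\|_{L^2_tH^{1/2}_xH^1_v}+\|S_3\|_{L^2_tH^{1/2}_x}+\|(\varphi,S_4,S_5)\|_{L^2_{t,x}} .
\]
\end{lemma}

\begin{proof}
Only large $|\xi|$ need to be considered. Put $k_\xi=(b_0+\Lambda^2\xi^2)^{-1}$, so that $k_\xi\lesssim1$ and $\Lambda^2k_\xi\le\xi^{-2}$. Duhamel's formula at $\zeta=0$ gives the Volterra equation
\[
\hat\varphi+k_\xi\,\mathsf k*_t\hat\varphi=\hat S,\qquad\mathsf k(t)=\rho_0\xi^2t\,\exp\big(-iu_0\xi t-\tfrac12\theta_0\xi^2t^2-t-\tfrac13\xi^2t^3\big).
\]
By Lemma \ref{l:av}, $|\xi|^{1/2}\hat S$ obeys the asserted bound in $L^2$.

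Consider the Laplace transform of $\mathsf k$ at $|\xi|z-iu_0\xi$. As $|\xi|\to\infty$, it converges uniformly on $\operatorname{Re}z\ge0$ to
\[
P(z)=\rho_0\int_0^\infty se^{-\theta_0s^2/2-zs}ds .
\]
The function $P$ takes no negative real value. Indeed, for $\operatorname{Re}z>0$ it is a positive multiple of $\int v^2(z^2+v^2)^{-1}e^{-v^2/(2\theta_0)}dv$. This is real only for $z>0$, and it is positive there. On the imaginary axis, $\operatorname{Im}P$ vanishes only at $z=0$, and $P(0)>0$.

Since $P$ tends to zero at infinity, $|1+k_\xi P|\ge c$ on the closed half-plane. This is the Penrose condition, and it persists for the transform of $\mathsf k$ when $|\xi|$ is large. Plancherel's theorem in time and causality finish the proof.
\end{proof}

\section{Construction of the profile}\label{s:profile}

This section uses the original variables until its last step.

\subsection{A smooth simple wave}
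Let $d=\eta\mu$. Choose a smooth function $\ell(y)\approx d+(|y|-\eta)_+$ with $\ell\ge d$ and $|\ell^{(k)}|\lesssim\ell^{1-k}$. Put
\[
r=\ell/\eta,\qquad p(y)=c_\eta(r^{-m}+r^{-7/4}),\qquad w_0(y)=w_-+\int_{-\infty}^yp .
\]
Here $c_\eta\approx1$ is fixed by $w_0(+\infty)=w_+$. The Burgers solution is $w=w_0(y)$, with $x=y+tw_0(y)$. Let $t_0=1/\max p\approx\eta$, and set
\[
\tau=t+t_0,\quad J=1+tp,\quad L=\ell J,\quad T=\tau+\ell,\quad\sigma=\mu^2T^{-1/m},\quad\varpi=\eta\max\{\tau^{1/m},\tau^{4/7}\}.
\]
Then $w_x=p/J\le1/\tau$ and $\sigma\lesssim\mu$. The length $L$ is the local scale of the wave. From $\ell p\lesssim1$, $r^2p\gtrsim1$ and $J\ge\max\{1,\tau p\}$ we get
\begin{equation}\label{scales}
pT\lesssim J,\qquad\varpi\lesssim L\lesssim T,\qquad L^2\gtrsim\eta^2T,\qquad\|L^{-1}\|_{L^2_x}\lesssim\eta^{-1/2}(1+\tau^{-1/m}).
\end{equation}
For the last bound, write $\|L^{-1}\|^2=\int\ell^{-2}J^{-1}dy$ and use $\ell J^{1/m}\gtrsim\eta\tau^{1/m}$ on $|y|\le2\eta$.

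Next, $(1+r)^{7/4}J\gtrsim1+T$. Hence $r^3pJ\gtrsim(1+T)^{5/7}$ and $L\gtrsim d(1+T)^{4/7}$. Together with \eqref{eta}, this gives
\begin{equation}\label{disp}
\frac{\lambda^2}{TL^2}\lesssim\sigma^3\min\Big\{\frac{\ell p}{JT},\frac d{TL}\Big\}.
\end{equation}

Let $D=\pa_t+w\pa_x$, which is the time derivative at fixed $y$. We write $f\in\cS(\mathsf m)$ if
\[
|D^i(\ell\pa_y)^kf|\le C_{ik}T^{-i}\mathsf m\qquad\text{for all }i,k\ge0,
\]
uniformly in $\eps$ and $\lambda$. The product of two elements lies in the class of the product weight. Since $\pa_x=L^{-1}\ell\pa_y$, both $\pa_x$ and $\pa_t$ map $\cS(\mathsf m)$ into $\cS(\mathsf m/L)$. Also $w\in\cS(1)$ and $\pa w\in\cS(p/J)\subset\cS(1/T)$.

\subsection{An exact solution of the Euler-Poisson system}
The Euler-Poisson system consists of $U_t+AU_x+\phi_x\mathbf e=0$ and the Poisson equation in \eqref{VPL}. Call $E$ \emph{negligible} if
\[
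\|E\|_{H^{30}}+\|E_t\|_{H^{29}}\lesssim\eta^{30}(1+t)^{-30}.
\]

\begin{lemma}\label{l:EP}
For small $\eta$, the Euler-Poisson system has a solution $Z^{EP}=Z^a+E$ on $t\ge0$, where $E$ is negligible and
\[
Z^a-Z^w\in\cS\big(\sigma^2(\ell p/J+d/T)\big)\subset\cS(\sigma^2\ell/T).
\]
\end{lemma}

\begin{proof}
\textbf{Step 1: the equations.} We look for $Z^a$ with $u_2=u_3=0$ and $\theta=k_0\rho^{2/3}$. We take $(\phi,u_1)$ as unknowns and define $\rho=n-\lambda^2\phi_{xx}$, where $n=\re(\phi)$. The Poisson equation then holds exactly. The other equations are
\[
n_t+(nu_1)_x=\lambda^2\big(\phi_{xxt}+(u_1\phi_{xx})_x\big),\qquad
u_{1t}+u_1u_{1x}+\frac{\snd^2(n)}nn_x=\frac52k_0(n^{2/3}-\rho^{2/3})_x .
\]
Use Riemann invariants $(w+z_3,z_1)$ of the left sides, normalized so that $z=(z_3,z_1)=0$ is the simple wave. With $\snd$ evaluated on that wave and a smooth function $a$, the system becomes
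\begin{equation}\label{zsys}
J^{-1}D(Jz_3)+a(w)w_xz_1=\mathcal N_3(z),\qquad Dz_1-2\snd J^{-1}\pa_yz_1=\mathcal N_1(z).
\end{equation}
The hyperbolic terms in $\mathcal N_3$ have the form $O(z)\pa_xz_3+O(z^2)w_x$. Those in $\mathcal N_1$ have the form $O(z)\pa_xz_1$. Each remaining term is $\lambda^2$ times a product of derivatives of $w+z_3$ and $z_1$ of total order three. Its coefficient is a smooth function of $w+z_3$, $z_1$ and $\lambda^2\phi_{xx}$.

Define, for pairs indexed by $(3,1)$,
\[
\mathcal X_k=\cS\Big(\sigma^k\frac{\ell p}J\Big)\times\cS\Big(\sigma^k\frac dT\Big),\qquad
\mathcal Y_k=\cS\Big(\sigma^k\frac{\ell p}{JT}\Big)\times\cS\Big(\sigma^k\frac d{TL}\Big).
\]
Both components of an element of $\mathcal X_k$ lie in $\cS(\sigma^k\ell/T)$, and their first derivatives lie in $\cS(\sigma^k/T)$. So the dispersive terms lie in $\cS(\lambda^2/(TL^2))$ when $z\in\mathcal X_2$. They change by an element of $\cS(\sigma^k\lambda^2/(TL^2))$ under an increment in $\mathcal X_k$. By \eqref{disp} and the form of the hyperbolic terms,
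\begin{equation}\label{Lip}
\mathcal N(0)\in\mathcal Y_3,\qquad\mathcal N(z)-\mathcal N(z')\in\mathcal Y_{k+2}\quad\text{if }z,z'\in\mathcal X_2,\ z-z'\in\mathcal X_k .
\end{equation}

\textbf{Step 2: the linear problem.} We solve \eqref{zsys} in $\mathcal X_k$, $k\ge1$, for a given right side $(f_3,f_1)\in\mathcal Y_{k+1}$.

The 1-characteristic $t'=t'(y')$ through $(t,y)$ solves $dt'/dy'=-(1+t'p)/(2\snd)$. For $y'\le y$, the function $t'$ is affine in $t$ with bounded slope, and $t'\ge t+c(y-y')$. Hence $T(t',y')\gtrsim T(t,y)$. Set
\[
z_1(t,y)=-\int_{-\infty}^y\frac{Jf_1}{2\snd}(t',y')\,dy' .
\]
Then
\[
|D^iz_1|\lesssim\frac{\sigma^kd}{T^{1+i}}\int_\R\mu^2(\eta+\ell)^{-1/m}\frac{dy'}{\ell}\lesssim\frac{\sigma^kd}{T^{1+i}}.
\]
Here the interval $|y'|\le2\eta$ contributes $O(1)$ to the integral, and the rest contributes $O(\mu)$. The equation $\ell\pa_yz_1=L(Dz_1-f_1)/(2\snd)$ and $L\lesssim T$ give the remaining derivatives by induction.

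Next set $Jz_3=-\int_t^\infty(Jf_3-apz_1)\,ds$, at fixed $y$. The integrand lies in $\cS(\sigma^k\ell p/T)$, and $\int_t^\infty\sigma^kT^{-1}ds\lesssim\sigma^k$. Thus $z\in\mathcal X_k$.

Now iterate from $z=0$, each time solving the linear problem with right side $\mathcal N$ of the previous iterate. By \eqref{Lip}, the $k$th iterate lies in $\mathcal X_2$ and has residual in $\mathcal Y_{k+3}$. It defines $Z^a$. The asserted bound on $Z^a-Z^w$ follows, since $\lambda^2\phi_{xx}\in\cS(\sigma^3d/T)$ by \eqref{disp}.

\textbf{Step 3: the exact solution.} Divide $t$, $x$ and $\tau$ by $d$. In these variables the Debye length is $\lambda/d$, and $\tau\gtrsim1/\mu$. All derivatives of $Z^a$ of orders $1$ to $33$ are bounded by $C/\tau$. This constant does not depend on $k$ once $\eta\le\eta_0(k)$, because $Z^a-Z^w$ carries the small factor $\sigma^2$.

We have $\sigma\lesssim\min\{\mu,(1+T)^{-1/m}\}$. Hence, for any prescribed $k'$, a large $k$ makes the residual $R^a$ satisfy $\|R^a\|_{H^{32}}\lesssim\eta^{k'}\tau^{-k'}$.

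For fixed $\lambda>0$, the Euler-Poisson system is symmetrizable hyperbolic with a nonlocal term of lower order. It is therefore locally solvable in both time directions. Solve it backward from a time $t_*$, with $U(t_*)=U^a(t_*)$. Let
\[
\mathsf e^2=\sum_{j\le32}\mathsf E\big(\pa_x^j(U-U^a)\big).
\]
As long as $\mathsf e\le1/\tau$, Lemmas \ref{l:lin} and \ref{l:comm}, with $\nu=1$, give
\[
|\mathsf e'|\le C_1\tau^{-1}\mathsf e+C\|R^a\|_{H^{32}},
\]
with $C_1$ independent of $k$. If $k'>C_1+2$, then $\mathsf e\lesssim\eta^{k'}\tau^{1-k'}$. So the solution extends to $t=0$, with bounds independent of $t_*$. Let $t_*\to\infty$ along a subsequence that converges locally. The equations and \eqref{G} give the bounds on the potential and on the time derivatives. For $k'$ large, the difference is negligible in the original variables.
\end{proof}

\subsection{The viscous correction and proof of Proposition \ref{p:profile}}
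The first term on the right of \eqref{profeq} is $\eps\mathsf N(\bar U)$, where $\mathsf N(U)=-\sC\,\pa_x\Pi[\cL_M^{-1}\sB U_x]$. On the simple wave,
\[
\mathsf N(U^w)=\mathsf n(w)w_{xx}+O(w_x^2).
\]
Here and below, $O(w_x^2)$ is a smooth function of $w$ times $w_x^2$.

Let $A^{\rm qn}$ be the matrix of \eqref{Euler} after eliminating $\phi$. On the curve it has the simple eigenvalue $w$, with eigenvector $U_*'(w)$. So $\mathsf n=n_3U_*'+(A^{\rm qn}-w)\mathsf n_1$ with smooth $n_3(w)$ and $\mathsf n_1(w)$. Put
\[
U^1=n_3(w)U_*'(w)\,\pa_x\ln J+\mathsf n_1(w)w_x\in\cS(1/L).
\]
The linearization of \eqref{Euler} at $U^w$ maps $U_*'(w)f$ to $U_*'(w)J^{-1}D(Jf)$. We have $J^{-1}D(J\pa_x\ln J)=p'/J^3=w_{xx}$ and $Dw_x=-w_x^2$. Hence the linearization maps $U^1$ to $\mathsf N(U^w)+O(w_x^2)$.

Let $\phi^1=\rho^1/\re'(\phi^w)$, and define
\[
(\bar\phi,\bar u,\bar\theta)=(\phi,u,\theta)^{EP}+\eps(\phi^1,u^1,\theta^1),\qquad\bar\rho=\re(\bar\phi)-\lambda^2\bar\phi_{xx}.
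\]
Up to negligible terms, \eqref{scales} gives
\begin{equation}\label{Zbar}
\bar Z-Z^w\in\cS(\sigma^2\ell/T+\eps/L),\qquad\pa\bar Z\in\cS(1/T).
\end{equation}
Since $Z^{EP}$ is exact, every term of $R$ contains a factor $\eps$. There are four kinds of terms:
\begin{itemize}
\item the term $\eps O(w_x^2)$ found above;
\item the terms quadratic in $\eps U^1$, and the change of $\eps\mathsf N$ due to $\eps U^1$, which lie in $\cS(\eps^2L^{-3})$;
\item the interactions of $Z^a-Z^w$ with $\eps U^1$ and with $\eps\mathsf N$, which lie in $\cS(\eps\sigma^2/(TL))$;
\item the dispersive terms containing $\eps U^1$, which lie in $\cS(\eps\lambda^2L^{-4})\subset\cS(\eps\sigma^2/(TL))$ by \eqref{disp}.
\end{itemize}
The terms containing $E$ are $\eps\,O(\eta(1+t)^{-20})$ in $H^5$, and they satisfy all the bounds below. Thus, apart from them,
\[
R\in\eps\,\cS\big(p^2J^{-2}+\eps L^{-3}+\sigma^2(TL)^{-1}\big)\subset\eps\,\cS\big((TL)^{-1}\big).
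\]
We have $\|p^2J^{-2}\|^2\le\tau^{-3}\int w_x\,dx\lesssim\tau^{-3}$. By \eqref{scales},
\begin{gather*}
\int_0^\infty\frac{1+\tau^{-1/m}}{\varpi^2}\,dt\lesssim\eta^{-2},\qquad
\int_0^\infty\Big\|\frac{p^2}{J^2}+\frac\eps{L^3}+\frac{\sigma^2}{TL}\Big\|dt\lesssim\eta^{-1/2},\\
\int_0^\infty\Big\|\frac1{TL}\Big\|^2dt\lesssim\frac1{\eta^2\mu^2}\le\frac1{\eps\eta},\qquad\Big\|\frac1T\Big\|^2\lesssim\frac1\tau .
\end{gather*}

Now divide $t$, $x$ and $\tau$ by $\eps$, and put $\nu=\eps/\varpi$. In the new variables, each further derivative multiplies a weight by $\eps/L\lesssim\nu$. Moreover $\tau^{-1}\lesssim\nu\lesssim\tau^{-1/2}$. The four bounds just displayed and \eqref{Zbar} then give (i)--(iii). For (ii) we also use $\int\sup_x\sigma^2\,\tau^{-1}dt\lesssim\mu^2$.

For (iv), return to the original variables. Since $x/t=w_0(y)+y/t$, we have
\[
|w-w^R|\le\min\{|y|/t,\ |w_0(y)-w_{\operatorname{sgn}y}|\}\lesssim\eta(1+t^{-1}).
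\]
The weights $\ell p/J$, $d/T$ and $\eps/L$ obey the same bound. At $t=0$, all these quantities are $O((1+|x|/\eta)^{-3/4})$. This proves (iv).\qed

\section{A priori assumption}\label{s:apriori}

We return to the scaled variables. Let $K\ge1$ and $\delta\le K^{-2}$, and assume on $[0,t_1]$ that
\begin{equation}\label{apriori}
\sup\cE+\int\cD\,dt\le K\eta .
\end{equation}
Constants in $\lesssim$ are independent of $K,\delta,\kappa,\eps,\lambda$ and $t_1$. The symbol $o(1)$ refers to $\eta\to0$ with $K,\delta,\kappa$ fixed. Put
\[
\cZ=\big(K^{1/2}\delta^{1/4}+o(1)\big)\cD+\omega\cE+\mathsf s+\mathsf r\cE^{1/2}.
\]
The letter $\cR$ denotes any quantity bounded by $C_\kappa(\cZ+\sqrt{\cZ\cD})$.

Since $t_0\gtrsim1/\eta$, we have $h\ge1$ for small $\eta$. Also $0\le h'\le\delta$ and $h'/h\le1/\tau$. From \eqref{macro} and \eqref{G} we get $|\pa Z|\lesssim\sa$. Since $\int\sa^2dt\lesssim t_0^{-1}+\int\cD\,dt=o(1)$, the exponent $q(t)$ stays in $[q_*,q_0]$.

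Let $X=\|\tilde U\|$ and $Y=\|(\tilde U_x,\Pi[g]_x)\|_{H^4}+X/\tau$.

\begin{lemma}\label{l:small}
We have $hY^2\lesssim\cE$ and $Y^2\lesssim\cD+\nu^2\cE$. Moreover,
\begin{equation}\label{small}
h\sa^2+h\|Z_x\|_{W^{3,\infty}}^2=o(1),\qquad h\sa Y^2\lesssim\cZ .
\end{equation}
\end{lemma}

\begin{proof}
The first two bounds follow from the definitions. By Lemma \ref{l:comm} and Sobolev embedding, the first quantity in \eqref{small} is $O(\cE+h\tau^{-2})=o(1)$. For the second, use $\sa\lesssim\tau^{-1}+Y^{1/2}(\cD/h)^{1/4}$. This gives
\[
h\sa Y^2\lesssim\delta Y^2+h^{1/4}\cE^{1/2}\cD^{1/4}Y^{3/2}.
\]
Finally, $h^{1/4}\cE^{1/2}\le\delta^{1/4}K^{1/2}$.
\end{proof}

Subtracting the equations of the profile from \eqref{macro} and \eqref{micro}, we obtain
\begin{gather}
\tilde U_t+AU_x-\bar A\bar U_x+\tilde\phi_x\mathbf e=-\sC\Pi[g]_x-(\sC-\bar\sC)\Pi[\bar G]_x-R,\notag\\
\mathcal Tg-\cL_Mg=-\sB\tilde U_x+M'\sC\Pi[g]_x+\tilde\phi_x\pa_{v_1}\bar G+Q(G,g)+Q(g,\bar G)+S'+\bar S,\label{geq}
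\end{gather}
where
\begin{align*}
S'&=(\cL_M-\cL_{\bar M})\bar G-(\sB-\bar\sB)\bar U_x+(M'\sC-\bar M'\bar\sC)\Pi[\bar G]_x,\\
\bar S&=-(\pa_t+v_1\pa_x-\bar\phi_x\pa_{v_1})\bar G+\bar M'\bar\sC\Pi[\bar G]_x+Q(\bar G,\bar G).
\end{align*}
Let $\varphi=\pa_x^5\tilde\phi$ and
\[
\Xi_j=-\sB V_{j+1}+M'\sC\Pi[g_{j+1}]+\mathbf 1_{\{j=5\}}\,\varphi_x\pa_{v_1}G .
\]
We write the differentiated equations as
\begin{gather}
\pa_tV_j+AV_{j+1}+\mathbf e\,\cG V^\rho_{j+1}=-\sC\Pi[g_{j+1}]+R_j,\label{Vj}\\
\mathcal Tg_{j\beta}-\pa_v^\beta\cL_Mg_j+\beta_1g_{j+1,\beta-e_1}=\pa_v^\beta\Xi_j+S_{j\beta}.\label{gj}
\end{gather}
Let $\|S\|_{*,n}$ be the supremum of $|(S,W_nf)|$ over $\dn f_n\le1$.

\begin{lemma}\label{l:rem}
For $n=j+|\beta|\le5$,
\[
h_j\big(\|R_j\|^2+\|S_{j\beta}\|_{*,n}^2\big)\lesssim\cZ .
\]
For $j\ge1$ we also have $h\|R_j\|Y+h\|\cQ_j\|^2+h\|\pa_x\cQ_{j-1}\|^2\lesssim\cZ$.
\end{lemma}

\begin{proof}
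The proof of Lemma \ref{l:comm} also applies to the commutator with $\sC$. It gives $\|R_0\|\lesssim X/\tau+\|R\|$, and $\|R_j\|\lesssim\sa Y+\nu X/\tau+\|\pa_x^jR\|$ for $j\ge1$. Lemma \ref{l:small} and $h\le\delta\tau$ give the claims on $R_j$ and $\cQ_j$.

We now list the terms of $S_{j\beta}$. Both $\pa_x$ and $\pa_v$ act on $Q$ by the Leibniz rule, and we use \eqref{tri} for all collision terms.

(1) \emph{Commutators of $\pa_x^j$ with $\cL_M$, $\sB$ and $M'\sC$.} Each term contains a derivative of $U$ and a factor controlled by $\cD^{1/2}$. Put that derivative in $L^\infty_x$ and use \eqref{small}. If the derivative is $V_5$, use $h\|V_5\|^2\le\cE$ and put the other factor in $L^\infty_x$. The contribution is $o(1)\cD$.

(2) \emph{Commutators with the field.} These are $\pa_x^{k+1}\phi\,\pa_{v_1}g_{j-k,\beta}$ with $k\ge1$. The term $\varphi_x\pa_{v_1}g$ is excluded, since it belongs to $\Xi_5$. Because $W_{n-1}=\lv^{10}W_n$, we have $\|\pa_{v_1}g_{j-k,\beta}\|_{*,n}\lesssim\dn{g_{j-k,\beta}}_{n-k}$. We then argue as in (1). When the first factor is $\varphi$, the function $g_{j-k,\beta}$ has order at most one, so it can be put in $L^\infty_x$.

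(3) \emph{Derivatives of $Q(g,g)$.} Estimate the first argument by the energy and the second by the dissipation. Put the second argument in $L^\infty_x$ if its order is less than $n$. Otherwise the first is undifferentiated, and we put it in $L^\infty_x$. If $j\ge1$, one argument carries an $x$-derivative and hence the weight $h$. The contribution is $O(\cE\cD)$.

(4) \emph{The terms with $\bar G$ and $g$, or with $\bar G$ and $\tilde\phi_x$, that are not in $\Xi_5$.} Their norms are $O(\tau^{-1}(\cD^{1/2}+Y))$, and $h\tau^{-2}=o(1)$.

(5) \emph{Derivatives of $S'$.} Their norms are $O(X/\tau)$ for $j=0$, and $O(Y/\tau+\nu X/\tau)$ for $j\ge1$. They contribute $o(1)\cD+O(\nu^2\cE)$.

(6) \emph{Derivatives of $\bar S$.} The function $\bar S$ is linear in the quantity $N$ of Proposition \ref{p:profile}(iii). It contributes $O(\mathsf s)$.
\end{proof}

\section{Energy estimates}\label{s:energy}

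Put $\fw=\lv^{-3}e^{q(t)|v|^2/4}$, and let $B$ be a ball in velocity space. We use the auxiliary quantities
\begin{gather*}
\cD_\flat=\sum_{j\le5}h_j\|\lv^6g_j\|_{L^2_xH^1_v}^2,\qquad\cD_B=\sum_{j\le5}h_j\|g_j\|_{L^2_xH^1(B)}^2,\\
\cA^2=h\|(\varphi,V_5,\Pi[g_5])\|_{H^{1/2}_x}^2,\qquad\cA_1^2=h\|\fw g_5\|_{H^{1/2}_xH^{-1}_v}^2 .
\end{gather*}
Multiplication by a $W^{1,\infty}$ function is bounded on $H^{1/2}$. Hence, if $f$ is a component of $(\varphi,V_5,\Pi[g_5])$ and $\chi=\chi(x,v)$,
\begin{equation}\label{half}
h\Big|\int f_x\langle\chi,g_5\rangle dx\Big|\lesssim\|\chi/\fw\|_{W^{1,\infty}_xH^1_v}\,\cA\cA_1 .
\end{equation}
Lemma \ref{l:top} below shows that $\cA,\cA_1\in L^2_t$. The top order identities are then justified by mollifying in $x$ and using Friedrichs' lemma. We also use the time weight
\[
\Theta(t)=\frac{t_0}{\min\{\tau,\max\{t_0,\Lambda^2/\delta\}\}},\qquad\Theta'=-\tau^{-1}\mathbf 1_{\{\delta\tau<\Lambda^2\}}\Theta .
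\]

\subsection{Zeroth order estimates on the fluid part}
Let $s=\frac32\ln\theta-\ln\rho$ and $n=\re(\phi)$. Define
\begin{gather*}
\mathcal H_1=\tfrac32\rho\tilde\theta-\rho\bar\theta\tilde s-\bar\theta\tilde\rho,\qquad\mathcal H=\tfrac12\rho|\tilde u|^2+\mathcal H_1,\qquad\mathcal V=\int_{\bar\phi}^\phi(y-\bar\phi)\re'(y)\,dy,\\
\mathsf E_0=\int\big(\mathcal H+\mathcal V+\tfrac12\Lambda^2\tilde\phi_x^2\big)dx .
\end{gather*}
Then $\mathcal H=\frac12A_0\tilde U\cdot\tilde U+O(|\tilde U|^3)$, and $\mathsf E_0\approx X^2$.

\begin{lemma}\label{l:zero}
It holds that
\[
\frac d{dt}\mathsf E_0\le\int\theta\langle g,\sB V_1/M\rangle dx-(1-c_*)\frac{\Theta'}\Theta\mathsf E_0+\cR .
\]
\end{lemma}

\begin{proof}
A direct computation from \eqref{macro} and \eqref{profeq} gives
\begin{multline*}
\frac d{dt}\int\mathcal H\,dx+\int\Big\{\bar u_{1x}\Big(\rho\tilde u_1^2+\frac23\mathcal H_1\Big)+\rho\bar\theta_x\tilde u_1\tilde s\Big\}dx+(\rho\tilde u_1,\tilde\phi_x)\\
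=-(\pa_U\mathcal H,\sC\Pi[G]_x)+(\pa_{\bar U}\mathcal H,R-\bar\sC\Pi[\bar G]_x).
\end{multline*}
We have $\pa_U\mathcal H=A_0\tilde U+O(|\tilde U|^2)$ and $\pa_U\mathcal H+\pa_{\bar U}\mathcal H=O(|\tilde U|^2)$. Integrate by parts in the term containing $g$ and use \eqref{dual}. The right side becomes $\int\theta\langle g,\sB V_1/M\rangle dx+\cR$.

In the braces, replace the derivatives of $\bar U$ by those of $U^w$, at the cost $O(\omega\cE)$. On the wave, $\theta^w_x=2\theta^wu^w_{1x}/(3\snd)$. Put $\mathsf q=\frac13(\tilde\rho/\rho)^2+\frac12(\tilde\theta/\theta)^2$. The braces become
\[
\rho u^w_{1x}\Big\{\tilde u_1^2+\theta\mathsf q+\frac{2\theta}{3\snd}\tilde u_1\Big(\frac{3\tilde\theta}{2\theta}-\frac{\tilde\rho}\rho\Big)+o(1)(\tilde u_1^2+\mathsf q)\Big\}.
\]
The square of the last large parenthesis is at most $\frac{15}2\mathsf q$, and $\snd^2\ge\frac53\theta$. So this expression is nonnegative, whatever the strength of the wave.

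For the electric term, use
\[
\tilde\rho_t+(\rho\tilde u_1+\bar u_1\tilde\rho)_x=-R^\rho,\qquad\tilde\rho=\tilde n-\Lambda^2\tilde\phi_{xx}.
\]
Integration by parts gives
\begin{multline*}
(\rho\tilde u_1,\tilde\phi_x)=\frac d{dt}\int\Big(\mathcal V+\frac12\Lambda^2\tilde\phi_x^2\Big)dx-\frac12\Lambda^2(\bar u_{1x},\tilde\phi_x^2)+(\tilde\phi,R^\rho)\\
+\int\Big\{\bar u_{1x}\big(\Pe(n)-\Pe(\bar n)-\bar n\tilde\phi\big)+(\bar\phi_t+\bar u_1\bar\phi_x)(\tilde n-\bar b\tilde\phi)\Big\}dx .
\end{multline*}
By Proposition \ref{p:profile}(ii), $\bar\phi_t+\bar u_1\bar\phi_x=-\Pe'(\bar n)u^w_{1x}+O(\omega)$. Also $\Pe'(\bar n)\bar b=\bar n$. So, up to $O(\omega\tilde\phi^2)$, the last integrand equals
\[
u^w_{1x}\big(\Pe(n)-\Pe(\bar n)-\Pe'(\bar n)\tilde n\big)\ge0 .
\]
The only term of unfavorable sign is $\frac12\Lambda^2(u^w_{1x},\tilde\phi_x^2)$. By \eqref{cstar} it is at most $(1-c_*)\tau^{-1}\mathsf E_0$. When $\delta\tau\ge\Lambda^2$, it is also at most $C\delta Y^2\lesssim\cZ$.
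\end{proof}

\subsection{High order estimates and the non-fluid part}
\begin{lemma}\label{l:basic}
The functional
\[
\cE_1=\mathsf E_0+h\sum_{j=1}^5\mathsf E(V_j)+\frac12\sum_{j=0}^5h_j(\theta\Omega g_j,g_j)
\]
satisfies, for every ball $B$,
\[
\frac d{dt}\cE_1+c_B\cD_B\le-(1-c_*)\frac{\Theta'}\Theta\mathsf E_0+\epsilon(\kappa)\cD+(\epsilon(\kappa)+o(1))\cA\cA_1+\cR .
\]
\end{lemma}

\begin{proof}
For $j\ge1$, apply Lemma \ref{l:lin} to \eqref{Vj}. By \eqref{dual} and Lemmas \ref{l:small} and \ref{l:rem},
\[
\frac d{dt}\big(h\mathsf E(V_j)\big)=h\int\theta\langle g_j,\sB V_{j+1}/M\rangle dx+\cR .
\]
Next take the product of \eqref{gj}, for $\beta=0$, with $h_j\theta\Omega g_j$. The function $g_j$ is microscopic, so Lemma \ref{l:Omega} applies. We have $|\mathcal T\ln(h_j\theta\Omega)|\lesssim\sa\lv^3$, and $\Omega/W_j$ has Gaussian decay together with its gradient. Hence differentiating the weight costs $C_\kappa\sa\cD$. The term $S_{j0}$ costs $C_\kappa\sqrt{\cZ\cD}$.

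Add the fluid and non-fluid estimates, and use $\langle M'/M,g_j\rangle=0$. The coupling terms combine into
\[
h_j\int\theta\Big\langle(1-M\Omega)g_j,\frac{\sB V_{j+1}-M'\sC\Pi[g_{j+1}]}M\Big\rangle dx+\mathbf 1_{\{j=5\}}\,h\int\theta\varphi_x\langle\Omega\pa_{v_1}G,g_5\rangle dx .
\]
The quotients $\sB/M$ and $M'/M$ are polynomials. The function $1-M\Omega$ and its derivatives grow at most polynomially, uniformly in $\kappa$, and they tend to zero locally uniformly. So the first integral is at most $\epsilon(\kappa)\cD$ for $j\le4$. By \eqref{half}, it is at most $\epsilon(\kappa)\cA\cA_1$ for $j=5$.

Finally, $W_4=\lv^{10}W_5$, so \eqref{apriori} controls the derivatives of order at most four with the extra weight needed for
\begin{equation}\label{Gsmall}
\|\fw^{-1}W_5\,\pa_{v_1}G\|_{W^{1,\infty}_xH^1_v}=o(1).
\end{equation}
By \eqref{half}, the second integral is $o(1)\cA\cA_1$.
\end{proof}

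\begin{lemma}\label{l:macro}
There is a functional $\mathcal I$ with $|\mathcal I|\lesssim\cE^{1/2}(\sum_jh_j\|V_j\|^2)^{1/2}$ and
\[
\frac d{dt}\mathcal I+c\cD_U\le C\cD_\flat+\cR .
\]
\end{lemma}

\begin{proof}
For $j\le4$ let $I_j=(g_j,\sB V_{j+1}/M)$ and $I_j'=(V_j^{u_1},V^\rho_{j+1})$. Write $\mathsf d_j=\|\lv^6(g_j,g_{j+1})\|_{L^2_xH^1_v}$. When the time derivative falls on $V_{j+1}$, integrate by parts in $x$ and use
\[
\|\pa_tV_j\|\lesssim\|V_{j+1}\|+\mathsf d_j+\|R_j\|,
\]
which follows from \eqref{Vj}. When it falls on $g_j$, use \eqref{gj}. By \eqref{Burnett}, $\langle\sB V,\sB V/M\rangle\gtrsim|V^u|^2+|V^\theta|^2$. Hence
\[
h_j\frac d{dt}I_j+ch_j\|(V^u_{j+1},V^\theta_{j+1})\|^2\le Ch_j\mathsf d_j(\|V_{j+1}\|+\mathsf d_j)+\cR .
\]
The momentum equation in \eqref{Vj} and the positivity of $\cG$ give
\[
h_j\frac d{dt}I_j'+ch_j\|V^\rho_{j+1}\|^2\le Ch_j\big(\|(V^u_{j+1},V^\theta_{j+1})\|^2+\mathsf d_j^2\big)+\cR .
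\]
Take $\mathcal I=\sum_jh_j(I_j+\epsilon_0I_j')$ with a small constant $\epsilon_0$. The terms containing $h'$ are $O(\delta\cD)$.
\end{proof}

\subsection{Weighted energy estimates}
\begin{lemma}\label{l:weighted}
There is a functional $\cE_2\approx\sum h_j\|W_{j+|\beta|}^{1/2}g_{j\beta}\|^2$ such that
\[
\frac d{dt}\cE_2+c\cD_g\le C(\cD_U+\cD_\flat+\cA\cA_1)+\cR .
\]
\end{lemma}

\begin{proof}
Take the product of \eqref{gj} with $h_jW_ng_{j\beta}$, where $n=j+|\beta|$. We have $\mathcal T(|v|^2/2+\phi)=\phi_t$ and $h'/h\le\sa$. Therefore
\[
\mathcal T\ln(h_jW_n)\le-\frac{\sa^2}{2\delta}\lv^2+C\sa\le C\delta\lv^{-2}.
\]
So the weight costs only $C\delta\cD$. The term $Q(M,g_{j\beta})$ yields $ch_j\dn{g_{j\beta}}_n^2$ by \eqref{diss}, up to an error on a ball.

Let $\cD^{<}$ be the part of $\cD_g$ with fewer than $|\beta|$ velocity derivatives. By \eqref{tri}, the error on the ball and the other terms of $\pa_v^\beta\cL_Mg_j$ contribute at most
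\[
\tfrac c4h_j\dn{g_{j\beta}}_n^2+C(\cD_\flat+\cD^{<}).
\]
For the streaming commutator, write $g_{j\beta}=\pa_{v_1}g_{j,\beta-e_1}$. Then
\[
h_j|(g_{j+1,\beta-e_1},W_ng_{j\beta})|\lesssim h_j\dn{g_{j+1,\beta-e_1}}_n\dn{g_{j,\beta-e_1}}_{n-1}\lesssim\cD^{<}.
\]
For $j\le4$, the term $\pa_v^\beta\Xi_j$ contributes at most $\frac c4h_j\dn{g_{j\beta}}_n^2+C(\cD_U+\cD_\flat)$. For $j=5$ we have $\beta=0$, and it contributes $C\cA\cA_1$ by \eqref{half} and \eqref{Gsmall}. Lemma \ref{l:rem} handles $S_{j\beta}$. Summing with coefficients that decrease rapidly in $|\beta|$ absorbs $\cD^{<}$.
\end{proof}

\subsection{Top order averages}
\begin{lemma}\label{l:top}
For $t\le t_1$,
\[
\int_0^t\Theta\cA^2ds\lesssim\cE(0)+\int_0^t\Theta(\cD_U+\cD_\flat+\cZ)\,ds,\qquad
\int_0^t\Theta\cA_1^2ds\lesssim\cE(0)+\int_0^t\Theta(\cD+\cZ)\,ds .
\]
\end{lemma}

\begin{proof}
Put $f=M'V_5+g_5$. Combine \eqref{Vj} and \eqref{gj}, using $M'\mathbf e=-\pa_{v_1}M$. The terms containing $V_6$ and $\Pi[g_6]$ cancel, and we get
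\begin{equation}\label{feq}
(\pa_t+v_1\pa_x)f=\varphi_x\pa_{v_1}F+\cL_Mg_5+S,\qquad(b-\Lambda^2\pa_x^2)\varphi=\int f\,dv+\cQ_4 .
\end{equation}
Here
\[
S=S_{50}+\phi_x\pa_{v_1}g_5+M'(R_5+\mathbf e\,\cG\cQ_5)+\big((\pa_t+v_1\pa_x)M'\big)V_5 .
\]
The definitions give $\|\fw S\|_{L^2_xH^{-1}_v}\lesssim\|S\|_{*,5}$ and $\|\fw g_5\|_{L^2_xH^1_v}\lesssim\dn{g_5}_5$. By Lemmas \ref{l:small} and \ref{l:rem} and by \eqref{tri},
\begin{gather*}
h\|\fw S\|_{L^2_xH^{-1}_v}^2+h\|\cQ_4\|_{H^1}^2\lesssim\cZ,\qquad
h\|\fw\cL_Mg_5\|_{L^2_xH^{-1}_v}^2+h\|\fw f\|_{L^2_xH^1_v}^2\lesssim\cD,\\
h\|\lv^6\cL_Mg_5\|_{L^2_xH^{-1}_v}^2+h\|\lv^6f\|_{L^2_xH^1_v}^2+h\|\varphi\|^2\lesssim\cD_U+\cD_\flat+\cZ .
\end{gather*}

We first estimate $\varphi$. Take a smooth partition $\sum\chi^2=1$ in $(t,x)$, made of translates of one cutoff at unit scale. On each box let $b_0$ and $M_0$ be the values of $b$ and $\int M\,dv_2dv_3$ at one point with time in $[0,t]$. Add $(1-\pa_{v_1}^2)f$ to both sides of the first equation in \eqref{feq}, multiply by $\chi$, and integrate in $(v_2,v_3)$. Then Lemma \ref{l:Penrose} applies to $\chi\int f\,dv_2dv_3$ and $\chi\varphi$, with
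\[
S_2=\chi\varphi\,\pa_{v_1}\Big(\int F\,dv_2dv_3-M_0\Big),\quad S_3=\chi\cQ_4-(b-b_0)\chi\varphi,\quad S_4=-2\chi_x\varphi,\quad S_5=\chi_{xx}\varphi .
\]
The term $S_1$ is bounded by the local norms of $\lv^6f$ in $H^1_v$, of $\lv^6(\cL_Mg_5+S)$ in $H^{-1}_v$, and of $\varphi$ in $L^2$.

Since $\sa=o(1)$ and \eqref{Gsmall} holds, the norms of $S_2$ and $(b-b_0)\chi\varphi$ are $o(1)\|\chi\varphi\|_{L^2_tH^{1/2}_x}$. This last norm is finite because $\Lambda>0$, so these terms can be absorbed. The weight $\Theta h$ is comparable to a constant on each box. Summing over the boxes gives the first asserted bound for $\int\Theta h\|\varphi\|_{H^{1/2}}^2ds$.

Now apply Lemma \ref{l:av} to $(\Theta h)^{1/2}\lv^6f$ and to $(\Theta h)^{1/2}\fw f$. In each case $S_2$ is the corresponding weight times $\varphi\pa_{v_1}F$, and $\varphi$ has just been estimated. Time derivatives of the weights are harmless, since $|(\Theta h)'|\lesssim\Theta h$ and $|q'|\le1$. Finally,
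\[
V_5=\sC\int\psi f\,dv,\qquad g_5=f-M'V_5 .
\]
So the first application bounds $\cA$, and the second bounds $\cA_1$.
\end{proof}

\section{Global existence and convergence rate}\label{s:global}

\noindent\emph{Proof of Theorem \ref{t:stab}.}
\textbf{Step 1: closing the a priori assumption.} Add a large multiple $C_1$ of Lemma \ref{l:macro} to Lemma \ref{l:weighted}. Multiply by $\Theta$ and integrate in time. Use $\cA\cA_1\le\epsilon\cA_1^2+C_\epsilon\cA^2$ and Lemma \ref{l:top}, choosing $\epsilon$ before $C_1$. This gives
\[
\int_0^t\Theta\Big\{\frac d{ds}(\cE_2+C_1\mathcal I)+c\cD\Big\}ds\le C\cE(0)+\int_0^t\Theta(C\cD_\flat+\cR)\,ds .
\]
The weights in $\cD$ are Gaussian. Hence $C\cD_\flat\le\frac c2\cD+C'\cD_B$ for a large ball $B$.

Add a multiple $C_2$ of Lemma \ref{l:basic}. Choose $C_2$, independently of $\kappa$, so large that $\cD_B$ is absorbed and
\[
\cE_3:=C_2\cE_1+C_1\mathcal I+\cE_2\ge(1-c_*)C_2\mathsf E_0+c\cE .
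\]
Then fix $\kappa$ so small that the terms with $\epsilon(\kappa)$ are absorbed, using Lemma \ref{l:top} again. Now $\cE_3\approx\cE$. Integrate by parts in time. The resulting term $-\Theta'\cE_3$ absorbs the term $-(1-c_*)C_2\Theta'\mathsf E_0$ from Lemma \ref{l:basic}. By Young's inequality,
\[
\Theta\cE(t)+\int_0^t\Theta\cD\,ds\le C\cE(0)+C\int_0^t\Theta\cZ\,ds,
\]
with $C$ independent of $K$ and $\delta$.

If $K^{1/2}\delta^{1/4}$ and then $\eta$ are small, the part of $\cZ$ containing $\cD$ is absorbed. Gronwall's inequality and Proposition \ref{p:profile}(ii)--(iii) give
\[
\sup\Theta\cE+\int\Theta\cD\,dt\le C_3\,\eps/\eta,
\]
with $C_3\ge1$ independent of $K$ and $\delta$. By \eqref{eta},
\[
\frac\eps\eta\sup\frac1\Theta\le\frac\eps\eta\Big(1+\frac{\Lambda^2}{\delta t_0}\Big)\le\eta+\frac{C\lambda^2}{\delta\eta^2}\le\eta\Big(1+\frac{C\mu^6}\delta\Big).
\]
Choose $K=4C_3$, then $\delta$, and then $\eta_0$. We obtain \eqref{apriori} with $K/2$ in place of $K$.

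\textbf{Step 2: local existence and continuation.} Here $\Lambda>0$ is fixed, and we use the usual iteration; compare \cite{Guo12}. Let $H^5_q$ be the space with the weights $W_n$ for a given exponent $q$, without the factor containing $\phi$. Suppose that $F(t_1)\ge0$ and that $(F-\bar M)(t_1)$ is small in $H^5_{q_1}$. Solve successively the linear Fokker-Planck equations
\[
(\pa_t+v_1\pa_x-\phi^k_x\pa_{v_1})F^{k+1}=Q(F^k,F^{k+1}),\qquad F^{k+1}(t_1)=F(t_1),
\]
where $\phi^k$ is the potential of $F^k$. The maximum principle gives $F^{k+1}\ge0$.

Given $\epsilon>0$, estimate $F^{k+1}-\bar M$ in $H^5_{q_1-\epsilon(t-t_1)}$. The dissipation comes from \eqref{diss}. By \eqref{tri} and smallness, it absorbs the derivatives of $Q(F^k-\bar M,F^{k+1}-\bar M)$. The velocity commutators are treated as in Lemma \ref{l:weighted}. The decreasing exponent absorbs $|\phi^k_x||v|$. The field loses no derivative, because the Poisson equation gains two. All other terms are bounded by the norms of the iterates and of $\pa\bar U$.

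So the iterates stay small on an interval whose length depends only on $\Lambda$ and $\epsilon$. The same estimate without derivatives, with the weight $W_5$, shows that they contract. It also gives uniqueness.

On a bounded time interval, $-q'\ge\delta^{-1}\tau^{-2}$ has a positive lower bound, which we take as $\epsilon$. The local solution then has finite and continuous $\cE$. Under \eqref{apriori}, $F-\bar M$ is $o(1)$ in $H^5_{q(t)}$. Step 1 and continuation now give a global solution satisfying \eqref{stab}. It is classical because $H^5(\R^4)\subset C^2$.\qed

\medskip
\noindent\emph{Proof of Theorem \ref{t:main}.}
Take $F(0)=\bar M(0)$. Then $\tilde U(0)=0$ and $g(0)=-\bar G(0)$. By Proposition \ref{p:profile}(i), the initial energy is $O(1/t_0)=O(\eps/\eta)$. So Theorem \ref{t:stab} applies. The inequality $\|f\|_\infty^2\le2\|f\|\|f_x\|$ gives
\[
\|\tilde Z\|_\infty+\|e^{q_*|v|^2/4}g\|_{L^\infty_xL^2_v}\lesssim\cE^{1/2}h^{-1/4}.
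\]
At the original time $t$ we have $h\ge\delta\eta^{-2}\min\{t,1\}$, because $\eps\le\eta^2$. The right side is therefore at most $C\eta\min\{t,1\}^{-1/4}$. The same norm of $\bar G$ is $O(\eps/t)$. Proposition \ref{p:profile}(iv) now gives \eqref{rate} and the convergence of the data.

Finally, $\iint\tilde\phi_x^2\,dx\,dt$ is invariant under the scaling, and it is bounded by $C\int Y^2dt\le C\eta$. In the original variables, $\bar\phi_x$ is bounded for $t\ge1$. Hence \eqref{BV} holds uniformly.\qed

\section{Optimality of the exponents}\label{s:lower}

We prove Theorem \ref{t:lower} in the original variables. In this section
\[
\eta=\max\{\eps^{1/2},\lambda^{2/3}\},\qquad e=\sup_{1\le t\le2}\mathfrak e(t).
\]
We may assume $e\le\eta$. After a Galilean transformation and a decrease of $q_*$, we may also assume $u_+=0$. Constants with a plus sign refer to the right state, and the edge is $x=\snd_+t$.

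Put $f=F-M_{U^R}$, $j=\int v_1F\,dv$ and $\hat\phi=\phi-\phi_+$. We use the test function
\[
\Psi(t,x)=\chi(t)\,\zeta\big((x-\snd_+t)/\eta\big),
\]
where $0\le\chi\in C_c^\infty(1,2)$, $\chi\ne0$, $\zeta\in C_c^\infty(-1,1)$ and $\zeta(0)=\zeta'(0)=1$. On its support, $F-M_+$ and $\hat\phi$ are $O(\eta)$.

\textbf{Step 1: the field.} We have $\phi_x=\cG\rho_x$ and $\phi_t=-\cG j_x$, now with $\lambda$ in place of $\Lambda$. The operator $\cG\pa_x$ has norm $O(1/\lambda)$ on $L^\infty$. Indeed, this is true for $\cG_0=(1-\lambda^2\pa_x^2)^{-1}$, and $\cG=\cG_0+\cG(1-b)\cG_0$. Since $\rho$ and $j$ are within $O(e)$ of Lipschitz functions,
\begin{equation}\label{field}
|\pa\phi|\lesssim1+e/\lambda .
\end{equation}
Under either hypothesis of the theorem it follows that
\begin{equation}\label{field2}
\eps\iint_{\operatorname{supp}\Psi}|\phi_x|\,dx\,dt\lesssim\eta^2 .
\end{equation}

\textbf{Step 2: the conservation laws.} With $\mathcal V=\int_{\phi_+}^\phi(y-\phi_+)\re'(y)\,dy$, the force terms can be written as
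\begin{gather*}
\rho\phi_x=\pa_x\big(\Pe(\re(\phi))-\tfrac12\lambda^2\phi_x^2\big),\\
j\phi_x=\pa_t\big(\mathcal V+\tfrac12\lambda^2\phi_x^2\big)+\pa_x\big(j\hat\phi+\lambda^2\phi_x\phi_t\big)-\lambda^2\pa_x^2(\hat\phi\phi_t).
\end{gather*}
The wave satisfies the same identities with $\lambda=0$. Let $P'=\Pe'(\rho_+)$, and define
\[
p_0=\frac{P'}{\snd_+}+v_1+\frac{|v|^2}{3\snd_+},\qquad p_1=v_1^2-\frac{|v|^2}3+\frac{v_1(|v|^2-5\theta_+)}{3\snd_+}.
\]
Then $(v_1-\snd_+)p_0+P'=p_1$.

Subtract the $p_0$-moment of the equations for the wave from that for $F$. On the support of $\Psi$,
\[
\Pe(\re(\phi))-\Pe(\rho^R)=P'\Big(\int f\,dv+\lambda^2\phi_{xx}\Big)+O(\eta e).
\]
By \eqref{field}, the other quadratic terms differ from those of the wave by $O(\eta e+\lambda^2)$. Thus
\[
(\pa_t+\snd_+\pa_x)\langle p_0,f\rangle+\pa_x\big(\langle p_1,f\rangle+P'\lambda^2\phi_{xx}\big)=\pa\,O(\eta e+\lambda^2)+\pa_x^2\,O\big(\eta(\lambda^2+\lambda e)\big).
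\]
Test with $\Psi$, noting that $(\pa_t+\snd_+\pa_x)\Psi=O(1)$. Replacing $\phi_{xx}$ by $\phi^R_{xx}$ costs $\lambda^2e/\eta^2\le\eta e$. Hence
\begin{equation}\label{tested}
\iint\Psi_x\big(\langle p_1,f\rangle+P'\lambda^2\phi^R_{xx}\big)dx\,dt=O(\eta e+\eta^3).
\end{equation}

\textbf{Step 3: the viscous flux.} Let $p_2=M_+^{-1}\cL_{M_+}^{-1}(p_1M_+)$. By fact (c), $p_2$ and its derivatives grow more slowly than every Gaussian. Move all derivatives in $Q$ onto $p_2$, and use $Q(M_{U^R},M_{U^R})=0$. This gives
\[
\langle p_1,f\rangle=\langle p_2,\cL_{M_+}f\rangle=\langle p_2,Q(F,F)\rangle+O(\eta e).
\]
By \eqref{VPL} and \eqref{Euler},
\begin{multline*}
\eps^{-1}\langle p_2,Q(F,F)\rangle=\langle p_2,\sB(U^R)U^R_x\rangle+\pa_t\langle p_2,f\rangle+\pa_x\langle v_1p_2,f\rangle\\
+(\phi-\phi^R)_x\langle\pa_{v_1}p_2,M_{U^R}\rangle+\phi_x\langle\pa_{v_1}p_2,f\rangle .
\end{multline*}
Test with $\eps\Psi_x$. After integration by parts, the three middle terms on the right contribute $O(\eps e/\eta)=O(\eta e)$. The last term contributes $O(\eta e)$ by \eqref{field2}.

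On the support of $\Psi$ we have $w^R_x=t^{-1}\mathbf 1_{\{x<\snd_+t\}}$. The first term on the right equals $(-k_1+O(\eta))w^R_x$, and $k_1>0$. Indeed, by \eqref{Burnett}, both $p_1M_+$ and $\sB U_*'$ are positive combinations of the same two microscopic functions. These have opposite parity in $v_1$, and $\cL_{M_+}^{-1}$ is negative and preserves parity.

Likewise $P'\phi^R_x=(k_2+O(\eta))w^R_x$ with $k_2>0$. Therefore \eqref{tested} becomes
\[
\Big(k_1\eps\,\zeta(0)+k_2\frac{\lambda^2}\eta\,\zeta'(0)\Big)\int\frac{\chi(t)}t\,dt=O(\eta e+\eta^3).
\]
The left side is at least $c\eta^2$. Hence $e\ge c\eta$ when $\eta$ is small. The last assertion of Theorem \ref{t:lower} was proved in Section \ref{s:global}.\qed

\end{document}
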